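\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ef}{\overline{\mathbb E}}
\newcommand{\Pf}{\overline{\mathbb P}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Avalanche exponents of hierarchical neural networks below the upper critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power counting gives the $p$-adic Buice--Cowan spike model the upper critical dimension $N_c=2\sigma$, where $\sigma$ is the decay exponent of the coupling. Below $N_c$ its critical exponents have been estimated by simulation only. We determine them for every $\sigma>N/2$ when the branching number $q=p^N$ of the hierarchy is large. As $q\to\infty$, the avalanche-size exponent tends to $1+N/(N+2\sigma)$, the survival exponent to $N/(2\sigma)$, the dynamic exponent to $\sigma$, and the growth exponent to zero. We also obtain the leading corrections, of order $\ln\ln q/\ln q$, with their exact coefficients. It follows that the universality class depends on the prime $p$. For all large primes it differs from that of Euclidean long-range directed percolation, and fast decay does not lead to the short-range exponents. The results are proved for the microscopic model by a renormalization argument.
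\end{abstract}

\maketitle

\section{Introduction}

The effective spike model of Buice and Cowan (B-C)~\cite{BC} describes neuronal avalanches~\cite{BP} as the critical clusters of a transition into an absorbing state. Z\'u\~niga-Galindo~\cite{ZG,ZGshort} placed this model on a $p$-adic neuron space of dimension $N$, with a coupling proportional to $\Vert x\Vert_p^{-N-\sigma}$. By power counting he found an ultrametric form of directed percolation (DP) with upper critical dimension $N_c=2\sigma$.

The exponents for $N<2\sigma$ were left as an open problem. Simulations with $p=2$ and $N=1$ showed that the avalanche-size exponent $\tau_S$ falls below $3/2$. The decrease was read as an approach to the short-range value $1.108$~\cite{Munoz}. For $\sigma\le1.5$ the data could not be distinguished from those of a Euclidean chain with the same power-law coupling, and Ref.~\cite{ZG} asks whether the two networks differ at larger $\sigma$.

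\paragraph*{Results and comparison with the simulations.}
We treat the model simulated in Ref.~\cite{ZG}, for any $\sigma>N/2$ and large branching number $q=p^N$. Theorem~\ref{thm:main} gives the size, survival, growth and dynamic exponents with an error $O(1/\ln q)$. Their limits are
\begin{equation}
\tau_S\to1+\frac{N}{N+2\sigma},\qquad \delta\to\frac{N}{2\sigma},\qquad
\vartheta\to0,\qquad \frac zN\to\frac\sigma N .
\label{eq:limits}
\end{equation}
The theorem also gives corrections of order $\ln\ln q/\ln q$, which show that $N$ and $\sigma$ do not determine the universality class. The theorem does not cover $q=2$. Even so, the limits of $\tau_S$ and $\delta$ are close to the published data (Table~\ref{tab}).

\begin{table}[h]
\caption{The limits~\eqref{eq:limits} for $N=1$, and the estimates of Ref.~\cite{ZG} for $p=2$. The two estimates of $\tau_S$ come from a direct fit and from a scaling relation.}
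\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\sigma$ & $\tau_S$ (limit) & $\tau_S$ ($p=2$) & $\delta$ (limit) & $\delta$ ($p=2$) & $\vartheta$ (limit) & $\vartheta$ ($p=2$)\\
\hline
0.75 & 1.40 & 1.39, 1.36 & 0.67 & 0.65 & 0 & 0.16\\
1 & 1.33 & 1.32, 1.28 & 0.50 & 0.49 & 0 & 0.24\\
1.5 & 1.25 & 1.23, 1.17 & 0.33 & 0.28 & 0 & 0.32
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Physical picture.}
The following heuristic guides the proof but is not part of it. A block of the hierarchy consists of $q$ sub-blocks, all coupled equally. If each behaves as one site, the block is a logistic epidemic with some branching ratio $1+\epsilon$. For $q^{-1/2}\ll\epsilon\ll q^{-1/3}$, a seed reaches a metastable state with probability about $\epsilon$, and the mean avalanche size is of order $\sqrt q\,e^{q\epsilon^2/2}$ (see Ref.~\cite{Foxall} for this process). At criticality this gain must offset the factor $p^{-\sigma}$ that the coupling loses per level. For $\sigma>N/2$ this forces $\epsilon^2$ to be of order $\ln q/q$. Each block is then metastable, and behaves in turn as one site.

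\paragraph*{Hierarchical models in probability and physics.}
The closest rigorous work is that of Athreya and Swart~\cite{AS}, who proved that hierarchical contact processes have a phase transition. They described the picture of a block as one metastable site, and suggested that it might be made precise for large branching number, a limit studied for percolation by Dawson and Gorostiza~\cite{DG}. They also used a comparison with a branching process like that of Sec.~\ref{sec:branching}. They did not study critical exponents.

Hutchcroft determined the critical two-point function and cluster volumes of undirected hierarchical percolation~\cite{H1,H2}. We borrow from Ref.~\cite{H1} the argument that a block quantity is bounded at criticality because it would otherwise run away under renormalization. The derivation of hyperscaling from time reversal is classical~\cite{GT,Sakai}. Euclidean long-range DP has been treated by an expansion in $2\sigma-N$~\cite{Janssen}. In Dyson's equilibrium model, such expansions are known to involve the size of the elementary cell~\cite{MS}.

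\paragraph*{Organization of the paper.}
Section~\ref{sec:model} states the theorem. Section~\ref{sec:blocks} defines a class of regular blocks, and Sec.~\ref{sec:branching} bounds networks built from them. Section~\ref{sec:step} contains the renormalization step, and Sec.~\ref{sec:critical} completes the proof. Three lemmas are proved in the appendices.

\section{The hierarchical spike model}\label{sec:model}

The neurons are the elements of $\mathbb Q_p^N/\mathbb Z_p^N$. A \emph{block of level $n$} is a ball of radius $p^n$. It contains $q^n$ neurons, so levels are counted from the leaves. Set $a=\sigma/N$. There is no self-coupling, and two neurons at distance $p^k$ have the coupling
\begin{equation}
w_k=\frac{(1-q^{-a})\,q^{-a(k-1)}}{(q-1)\,q^{k-1}}\ \propto\ p^{-k(N+\sigma)} .
\label{eq:w}
\end{equation}
The total coupling of a neuron is $1$. Each spike decays at rate $1$. If neuron $j$ carries $n_j$ spikes, a spike appears at neuron $i$ at rate $f(\sum_jw_{ij}n_j)$, where
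\begin{equation}
f(s)=F\,(1-e^{-s/s_0}),\qquad F=bs_0 .
\label{eq:f}
\end{equation}
The control parameter is $b=f'(0)$.

An avalanche starts from one spike. Let $S$ be its total number of spikes, $P(t)$ its survival probability, and $\mathcal N(t)$ the mean number of spikes present at time $t$. The critical point is $b_c=\sup\{b:\E S<\infty\}$. Let $\mathcal T_n$ be the mean extinction time of an isolated block of level $n$ whose neurons start with independent Poisson numbers of spikes of mean $F$. At $b=b_c$ we let $\tau_S-1$, $\delta$, $\vartheta$ and $z$ denote \emph{any limit points}, as $s,t,n\to\infty$, of
\begin{equation}
-\frac{\ln\Prob(S\ge s)}{\ln s},\qquad -\frac{\ln P(t)}{\ln t},\qquad
\frac{\ln\big(t^{-1}\int_0^t\mathcal N\big)}{\ln t},\qquad \frac{\ln\mathcal T_n}{\ln p^n},
\label{eq:defs}
\end{equation}
respectively. Thus we do not assume that these ratios converge.

\begin{theorem}[Exponents below $N_c$]\label{thm:main}
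Fix $a=\sigma/N>1/2$ and $s_0>0$. For all sufficiently large $q=p^N$,
\begin{align*}
\tau_S&=1+\frac{N}{N+2\sigma}-\frac{2N\sigma}{(N+2\sigma)^2}\,\frac{\ln\ln q}{\ln q}+O\Big(\frac1{\ln q}\Big),\\
\delta&=\frac{N}{2\sigma}+\frac{N(N-\sigma)}{2\sigma^2}\,\frac{\ln\ln q}{\ln q}+O\Big(\frac1{\ln q}\Big),\\
\vartheta&=\frac N\sigma\,\frac{\ln\ln q}{\ln q}+O\Big(\frac1{\ln q}\Big),\qquad
\frac zN=\frac\sigma N-\frac{\ln\ln q}{\ln q}+O\Big(\frac1{\ln q}\Big).
\end{align*}
The threshold for $q$ and the implied constants depend only on $a$ and $s_0$.
\end{theorem}

\begin{corollary}[Dependence on the prime]\label{cor}
Fix $N$, $s_0$ and $\sigma>N/2$. Infinitely many primes give pairwise different growth exponents, and no fixed value of $\vartheta$ is taken by infinitely many primes. If $N=1$ and $\sigma\ge5$, then $\tau_S<12/11<1.108$ for all large $p$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, $\vartheta$ is positive for large $p$ and tends to zero, and $\tau_S<1+N/(N+2\sigma)$.
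\end{proof}

\paragraph*{Constants.}
Throughout, $q$ is large and
\begin{equation}
\kappa=a-\tfrac12,\quad \Lambda=\ln q,\quad L=\sqrt\Lambda,\quad
\rho=C_1\sqrt{\Lambda/q},\quad t_1=1/\rho,\quad \ell=\lceil c_1\Lambda/\rho\rceil .
\end{equation}
The constant $C_1$ is fixed in Proposition~\ref{prop:growth}, and then $c_1$ in Proposition~\ref{prop:step}. The generic positive constants $c_0,C_0$ depend only on $s_0$. The constants $c,C$, and those implied by $\asymp$, may also depend on $a$. None depends on $q$ or on the level. Note that $\ell\asymp q\rho$.

\section{Blocks as single units}\label{sec:blocks}

Until Sec.~\ref{sec:critical}, a block is isolated, its couplings $w_1,\dots,w_n$ are arbitrary, and $s_0/2\le F\le2s_0$.

\subsection{Graphical representation and time reversal}

Give each neuron a Poisson process of time intervals, called \emph{potential spikes}. They start at rate $F$ and have exponential lengths of mean $1$. The number alive in the block at a given time is Poisson with mean $M=Fq^n$. If a potential spike at $i$ starts during one at $j$, link the earlier to the later with probability $1-e^{-w_{ij}/s_0}$, independently for all pairs. By Eq.~\eqref{eq:f}, activation along links is exactly the spike model. We call it the \emph{forward} process.

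Reversing time and the links leaves the law of the intervals unchanged and gives the \emph{backward} process. In it, an active spike at $i$ acts at the moment when it ends. It then activates each potential spike alive at $j$ with probability $1-e^{-w_{ij}/s_0}$. Unless a direction is named, every definition and statement below applies to both directions. A star marks the opposite one.

Let $\xi_t$ be the set of living active spikes, and $D$ its extinction time. Under $\Prob_y$ the process starts from a configuration $y$ of added active spikes, with exponential remaining lifetimes. Under $\Prob$ it starts from one such \emph{seed} at a uniformly chosen neuron. Under $\Pf$, the \emph{full} process, all potential spikes alive at time $0$ are active. A full process started later contains one started earlier, so the moments of $|\xi_t|$ under $\Pf$ decrease with $t$.

We use two standard properties of Poisson processes~\cite{LP}. The first is the Mecke formula: the mean of a sum over the points equals the integral, against the intensity, of the mean contribution of one added point. Apply it to the connected pairs of spikes alive at times $0$ and $t$, and to the spikes at time $t$ that belong to such a pair. This gives
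\begin{equation}
\E|\xi_t|=\E|\xi_t^*|,\qquad \Ef|\xi_t|=M\,\Prob(D^*>t).
\label{eq:dual}
\end{equation}
The second is that the points which pass an independent test and those which fail it form independent Poisson processes. Hence, while a cluster is explored, the unrevealed spikes remain Poisson with a reduced intensity (compare Ref.~\cite{HHLM}, Lemma~3.3). This gives the \emph{restart property}. After a stopping time, the process is dominated by a fresh process started from the present configuration. Likewise, the part of a cluster that lies outside previously explored clusters is dominated by a fresh copy of that cluster.

\subsection{Reduced units}

Let $\chi=\E\int_0^\infty|\xi_t|\,dt$ and $d=\E D$. Thus $\chi=\chi^*$ is the mean avalanche size in the block, and $\chi,d\ge1$. Define
\begin{equation}
\pi=\frac{\chi}{Md^*},\qquad W=M\pi^*=\frac\chi d,\qquad T=\frac d\pi=\frac{\chi}{M\pi\pi^*}.
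\label{eq:scales}
\end{equation}
These will be the scales of the probability, width and duration of a large avalanche.

We now measure time in units of $T$ and set $X_t=|\xi_t|/W$. We use the finite measure $\nu=\Prob/\pi$, and write $\nu(\cdot)$ for its integral. Put
\begin{equation}
m(t)=\nu(X_t),\qquad \theta(t)=\nu(D>t),\qquad U=\int_0^\infty X_t\,dt,\qquad \omega(y)=1+\frac{|y|}{M}.
\end{equation}
Equations~\eqref{eq:dual} and~\eqref{eq:scales} give
\begin{equation}
m=m^*,\qquad \int_0^\infty m=\int_0^\infty\theta=1,\qquad \Ef X_t=\theta^*(t),\qquad \theta(t)\le1/t .
\label{eq:norm}
\end{equation}
The \emph{emission measure} $G(dt)$ is $X_t\,dt$ in the forward direction. In the backward direction it has an atom of mass $1/(WT)$ at the end of each active spike. In both cases it has the same mean as $X_t\,dt$. Its total mass is written $G$.

\begin{lemma}[Upper bounds for any block]\label{lem:general}\leavevmode
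\begin{enumerate}
\item $\E_yX_t\le3\omega(y)\,\theta^*(t)$ and $\Prob_y(D>t)\le3\omega(y)\,\Pf(D>t)$.
\item Let $Q$ be one of $\one_{D>s}$, $X_s$, $X_s^2$, $U^2$, and let $Q^{(t)}$ be the same functional of the process after time $t$. Then $\nu(Q^{(t)})\le C_0\,\theta(t)\,\Ef Q$ and $\Ef Q^{(t)}\le C_0\,\Pf(D>t)\,\Ef Q$.
\item $\nu(U^2)$, $\nu(G^2)$, $\Ef U^2$ and $\Ef G^2$ are at most $C_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:blocks}.
\end{proof}

In particular, for a constant $k_2=k_2(s_0)\ge1$,
\begin{equation}
m(s+t)\le k_2\,\theta(s)\,\theta^*(t),\qquad \int_t^\infty m\le k_2\,\theta(t).
\label{eq:upper}
\end{equation}

For a converse we need configurations that are likely to meet each other. A configuration of level $0$ is \emph{dense} if it is not empty. A configuration of level $n+1$ is dense if at least $\ell$ of its $q$ sub-blocks are dense. Let $\tilde\theta(t)=\nu(\xi_t\text{ is dense})$.

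\begin{lemma}[Dense avalanches meet]\label{lem:meet}
For $n\ge1$, $m(s+t)\ge k_1\,\tilde\theta(s)\,\tilde\theta^*(t)$, where $k_1=\frac12\min\{1,1/(2s_0)\}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:blocks}.
\end{proof}

\subsection{Regular blocks}

Set $A=\max\{2s_0,16k_2/k_1^2\}$ and $t_0=1/(8A)$. A block is \emph{regular} if, in both directions:
\begin{enumerate}
\item[(R1)] $\int_0^\infty(m-A)_+\,dt\le1/8$;
\item[(R2)] $\sup m$, $\nu\big(\int_0^\infty X_t^2\,dt\big)$, $\Ef X_1^2$ and $\Ef D$ are at most $L$;
\item[(R3)] $\int_0^\infty(\theta-\tilde\theta)\,dt\le1/L$;
\item[(R4)] $n=0$ or $\pi\le q^{-1/4}$.
\end{enumerate}
A single neuron is regular, since $\pi=1/F$, $W=1$, $T=F$ and $m=\theta=\tilde\theta=Fe^{-Ft}$.

Condition (R1) implies
\begin{equation}
\int_0^{t_0}m\le\tfrac14,\qquad \int_0^{3t_0}m\le\tfrac12 .
\label{eq:delay}
\end{equation}
By (R2) and Lemma~\ref{lem:general}(2), $\int_t^\infty\theta\le C_0L\,\theta(t)$, and the same inequality holds with $\Pf(D>\cdot)$ in place of $\theta$. Integrating these differential inequalities gives, with $\eta=c_0/L$,
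\begin{equation}
\int_t^\infty\theta\le e^{-2\eta t},\qquad \int_t^\infty\Pf(D>s)\,ds\le Le^{-2\eta t}.
\label{eq:tails}
\end{equation}
In particular, $\theta(t_1/2)$ and $\Pf(D>t_1/2)$ are smaller than any power of $1/q$.

\section{Comparison with a branching process}\label{sec:branching}

Take copies of a block, called \emph{units}, and join them by the couplings of higher levels. Let $\beta=\sum_jF(1-e^{-w_{ij}/s_0})$, where $j$ runs over the neurons outside the unit of $i$. A \emph{signal} is a link from an active spike to a potential spike in another unit. Its \emph{internal avalanche} is the cluster of its target inside that unit, from the moment of the signal.

A signal at time $s$ is independent of its internal avalanche. In the forward direction, the activity of the sender is determined by spikes that start before $s$, while the avalanche uses spikes that start later. In the backward direction the same holds with ``end'' in place of ``start''. By the Mecke formula, the signals marked by their avalanches have the same mean measure as $\beta\chi\,G(ds)\otimes\nu$. The configuration of a unit is the union of these avalanches and the one from its initial state.

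Now let every signal start its avalanche in a private copy of the unit. The result is a branching process whose individuals are internal avalanches. Given an individual, its children are Poisson with intensity $\gamma\,G(ds)\otimes\nu$, where $\gamma=\beta\chi$.

This process dominates the network. To couple them, explore the network in chronological order and assign each active spike to one copy. Its links to unrevealed spikes form a Poisson process whose intensity has been reduced by all earlier tests. In its private copy only the tests from that copy have reduced the intensity, and for signals there is no reduction. The true activations are therefore obtained by thinning. The initial spikes may be divided among separate roots in any way, provided that each root lies in one unit.

In the next lemma the unit is regular and $\gamma=1+2\rho$, so the bounds apply to every network with $\beta\chi\le1+2\rho$. Let $Y_t$ be the total activity of the branching process, $\mu(t)=\nu(Y_t)$ and $v(t)=\nu(Y_t>0)$. The symbols $X$ and $G$ refer to the root.

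\begin{lemma}[Branching estimates]\label{lem:bp}\leavevmode
\begin{enumerate}
\item $\int_0^{4t_1}\mu\le C_0t_1$, and $\mu\le C_0L$ on $[0,4t_1]$.
\item $v(t_1/2)\le C_0\rho$, $\int_0^{t_1}v\le\Lambda^3$, and $\nu\big(\int_0^\infty Y_t\,dt\ge1\big)\le C_0$.
\item For a root started from $y$, $\Prob_y(Y_{t_1}>0)\le C_0\rho\,\omega(y)$.
\item $\int_0^{4t_1}\nu(Y_t^2)\,dt\le C_0\Lambda t_1^2$, and
\[
\int_{t_1}^{2t_1}\E_yY_t^2\,dt\le2\int_{t_1}^{2t_1}\E_yX_t^2\,dt
+C_0\Lambda t_1\big[\E_yG^2+t_1\,\omega(y)\big].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:bp}.
\end{proof}

\section{The renormalization step}\label{sec:step}

We join $q$ regular units into a block of the next level. A prime marks a quantity of the new block in its own reduced units. A hat marks a quantity of the new block in the reduced units of the old one. For example, $\hat\chi=\chi'/\chi=\int\hat m$ and $\hat d=d'/d=\int\hat\theta$.

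\subsection{Growth of the mean avalanche size}

\begin{proposition}\label{prop:growth}
The constant $C_1$ can be chosen so that $\beta\chi=1+\rho$ implies $\hat\chi\ge q^{a+1}$.
\end{proposition}

\begin{proof}
We work in the forward direction and use only (R1) and (R2). Start from the empty block. Activate potential spikes spontaneously, so that seeds arrive with total intensity $h\,dt\otimes\nu$, where $h=q^{-a-2}$. The mean activity is then at most $h\hat\chi$ at all times. We bound it from below by a process with at most one avalanche per unit.

\emph{Step 1: the smaller process.}
Put $H=8L/\rho$. For an internal avalanche of age $s$ define
\[
x_s=\min\{X_s,H\},\qquad u_s=\int_s^\infty x_{s'}\,ds' .
\]
By (R2), $\nu(u_0)\ge1-\rho/8$. By Lemma~\ref{lem:general}, $\nu(u_0^2)\le C_0$, $\int\nu(u_s)\,ds\le k_2$ and $\int\nu(u_s^2)\,ds\le C_0$.

We accept some activations. When one is accepted, we reveal its whole internal avalanche and call its unit busy until that avalanche ends. Only idle units accept, so every accepted avalanche uses fresh randomness. Let $\mathsf k_t$ be the number of busy units, and let $\mathsf x_t$ and $\mathsf u_t$ be the sums of $x$ and $u$ over the accepted avalanches. Put $\bar x=q\rho\min\{1/100,s_0/32\}$. We accept with intensity $I_t\,dt\otimes\nu$, where
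\begin{equation}
I_t=\big[(1+\rho/2)\min\{\mathsf x_t,\bar x\}+h/2\big]\,\one_{\mathsf k_t\le q\rho/8}\ \le\ \tfrac32\bar x .
\end{equation}

This intensity is available. A potential spike born in an idle unit is linked from an accepted avalanche with probability at least $1-e^{-g}\ge g(1-g)$, where
\[
g=\frac{\beta W\min\{\mathsf x_t,\bar x\}}{(q-1)M}\le\frac\rho8 .
\]
When $\mathsf k_t\le q\rho/8$, links therefore supply at least $(1+\rho)(1-\rho/8)^2\min\{\mathsf x_t,\bar x\}$. Spontaneous activations raise this lower bound by at least $h/2$. We thin the total to $I_t$.

\emph{Step 2: two unlikely events.}
Since $\nu(D)=1$, the variable $\mathsf k_t$ is dominated by a Poisson variable of mean $3\bar x/2$. Hence $\Prob(\mathsf k_t>q\rho/8)\le e^{-c_0q\rho}$.

Next let $\zeta_s=x_s-8Au_s\le H$. While $\nu(u_s)\ge1/8$ we have $\nu(\zeta_s)\le m(s)-A$. The remaining ages contribute at most $1/8$ to $\int\nu(x_s)\,ds$. By (R1) and (R2),
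\[
\int[\nu(\zeta_s)]_+\,ds\le\tfrac14,\qquad \int\nu(\zeta_s^2)\,ds\le3L .
\]
Take $\alpha=\Lambda/(4H)$, so that $e^{\alpha\zeta}-1\le\alpha\zeta+\frac12\alpha^2q^{1/4}\zeta^2$. Because $\alpha Lq^{1/4}\to0$, we get $\int[\nu(e^{\alpha\zeta_s}-1)]_+\,ds\le\alpha/3$. The exponential martingale of the accepted points then gives $\E e^{\alpha(\mathsf x_t-8A\mathsf u_t)}\le e^{\alpha\bar x/2}$. Therefore
\begin{equation}
\Prob\big(\mathsf x_t-8A\mathsf u_t\ge\tfrac34\bar x\big)\le e^{-\alpha\bar x/4}\le e^{-c\Lambda^{3/2}} .
\label{eq:burst}
\end{equation}

\emph{Step 3: the drift.}
For $\lambda=c_0\rho$ with $c_0$ small, $\nu(1-e^{-\lambda u_0})\ge\lambda(1-\rho/4)$. Put $\Phi_t=e^{-\lambda\mathsf u_t}$. Since $\mathsf u_t$ decreases at speed $\mathsf x_t$ and jumps at acceptances,
\begin{equation}
\frac{d}{dt}\E\Phi_t=\E\Big(\Phi_t\big[\lambda\mathsf x_t-I_t\,\nu(1-e^{-\lambda u_0})\big]\Big).
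\end{equation}
On the event $\mathcal E=\{\mathsf k_t\le q\rho/8,\ \mathsf x_t\le\bar x\}$ the bracket is at most $-h\lambda/4$. Elsewhere it is at most $\lambda qH$.

If $\mathsf x_t>\bar x$ and the event in Eq.~\eqref{eq:burst} fails, then $\lambda\mathsf u_t\ge\lambda\bar x/(32A)\ge c_0C_1^2\Lambda$. Fix $C_1$ so that this exceeds $(a+5)\Lambda$. With Step~2 we obtain $\E(\Phi_t;\mathcal E^c)\le2q^{-a-5}$. As $qH+h\le q^2$,
\[
\frac{d}{dt}\E\Phi_t\le-\frac{h\lambda}{4}\,\E\Phi_t+2\lambda q^{-a-3}.
\]
Thus $\limsup_t\E\Phi_t\le8/q$, and $\E\mathsf u_t\ge(1-\E\Phi_t)/\lambda\ge1$ for large $t$. On the other hand, $\E\mathsf u_t\le k_2\sup_s\E I_s\le k_2h(2\hat\chi+1)$. Hence $\hat\chi\ge q^{a+1}$.
\end{proof}

\subsection{Regularity is preserved}

\begin{proposition}\label{prop:step}
The constant $c_1$ can be chosen so that the following holds. If $\beta\chi\le1+\rho$ and $\hat\chi\ge q^a/4$, then the new block is regular, and $\pi'/\pi\asymp\rho$ in both directions.
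\end{proposition}

\begin{proof}
In this proof $X_t$ is the activity of the new block in the old units, and $\langle Z\rangle=\nu(\int_0^\infty Z_t\,dt)$. Let $K_t$ be the number of occupied units. The sum of the weights $\omega$ of these units is $\Omega_t=K_t+\pi^*X_t$.

\emph{Step 1: the new scales.}
Every occupied unit contains a living internal avalanche. Hence $\langle K\rangle\le1+2\hat\chi$, and $\langle\Omega\rangle\le C\hat\chi$ by (R4).

Put $\ell_1=4(1+2/s_0)\ell$. A configuration with $\Omega\le\ell_1$ can be divided into at most $\ell_1$ roots, each with at most $\lceil M\rceil$ spikes. By Lemma~\ref{lem:bp}(3), it dies within time $t_1$ with probability at least $e^{-C_0\rho\ell_1}$. Choose $c_1$ so that this is at least $q^{-\kappa/2}$. By repeated trials, the mean future time spent in $\{0<\Omega\le\ell_1\}$ is at most $t_1q^{\kappa/2}$, whatever the past. Apply this from time $t_1$ on, and use Lemma~\ref{lem:bp}(2):
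\begin{equation}
\langle\one_{0<\Omega\le\ell_1}\rangle\le\Lambda^3+C\rho\,t_1q^{\kappa/2}\le Cq^{\kappa/2}.
\label{eq:small}
\end{equation}

Markov's inequality now gives $\hat d\le Cq^{\kappa/2}+C\hat\chi/\ell$. In the other direction, Lemma~\ref{lem:bp} and Eq.~\eqref{eq:upper} for the new block give
\[
\hat\chi\le Ct_1+k_2\,q\,\hat\theta^*(t_1)\,\hat d\le Ct_1+Cq\rho\,\hat d .
\]
Since $\hat\chi\ge q^{1/2+\kappa}/4$, the first term in each bound is negligible. With Eq.~\eqref{eq:scales} we find
\begin{equation}
\hat d\asymp\frac{\hat\chi}{q\rho}\ge\frac{cq^\kappa}{L},\qquad
\frac{\pi'}{\pi}=\frac{\hat\chi}{q\hat d^*}\asymp\rho,\qquad
\frac{W'}{W}\asymp q\rho,\qquad \frac{T'}{T}\asymp\frac{\hat\chi}{\Lambda}.
\label{eq:newscales}
\end{equation}
This proves the assertion on $\pi'$, and (R4).

\emph{Step 2: second moments.}
For the full process of the new block, $\Ef X_s=q\hat\theta^*(s)$. Counting living internal avalanches gives
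\begin{equation}
\Ef K_t\le q\,\Pf_{\rm unit}(D>t)+2q\int_0^t\hat\theta^*(s)\,\theta(t-s)\,ds .
\label{eq:Kfull}
\end{equation}
Take $t=2t_1$ and split the integral at $t_1$. Equation~\eqref{eq:tails} and Lemma~\ref{lem:bp}(2) give $\Ef\Omega_{2t_1}\le Cq\rho$.

Restart at time $2t_1$ from the configuration $y$, whose nonempty parts in the units are $y_1,y_2,\dots$. Explore their clusters in order, and write $X_t$ as the sum of the successive new contributions. Given the first $i$ clusters, the later contributions have total mean at most $\E_yX_t$, by the restart property. Expanding the square,
\begin{equation}
\E_yX_t^2\le\sum_i\E_{y_i}Y_t^2+2(\E_yX_t)^2 .
\label{eq:explore}
\end{equation}

Average this over $y$ and over $t\in[t_1,2t_1]$. The configuration $y$ is contained in the Poisson configuration of living potential spikes. Hence Lemma~\ref{lem:general}(1), for the new block, bounds the average of the last term by $C(q\rho)^2$. A unit started from an added Poisson configuration is covered by two full processes (Appendix~\ref{app:blocks}). So Lemma~\ref{lem:bp}(4), (R2) and Lemma~\ref{lem:general}(3) bound the average of the sum by
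\[
CqL+Cq\Lambda+C\Lambda t_1\,\Ef\Omega_{2t_1}\le Cq\Lambda\le C(q\rho)^2 .
\]
Since $\Ef X_t^2$ decreases, we obtain the first of the bounds
\begin{equation}
\Ef X_{4t_1}^2\le C(q\rho)^2,\qquad
\langle X^2\rangle\le C\Lambda t_1^2+C\hat d\;\Ef X_{4t_1}^2\le C(q\rho)^2\hat d .
\label{eq:second}
\end{equation}
The second uses Lemma~\ref{lem:bp}(4) before time $4t_1$ and Lemma~\ref{lem:general}(2) after it.

\emph{Step 3: the new block is usually dense.}
If the block is occupied but not dense, one of the following holds:
\begin{enumerate}
\item[(i)] $\Omega\le\ell_1$;
\item[(ii)] $\Omega>\ell_1$ and $K<2\ell$;
\item[(iii)] at least $\ell$ units are occupied but not dense.
\end{enumerate}
The time spent in case (i) is bounded by Eq.~\eqref{eq:small}.

In case (ii) with $n\ge1$ we have $\pi^*X\ge2\ell$. By (R4), the time spent there is at most $q^{-1/4}\hat\chi/(2\ell)\le Cq^{-1/4}\hat d$. If $n=0$, then $X$ is the number of spikes and $\Omega=K+X/F$, so (ii) implies $X-K\ge2\ell$. Now $X-K$ is at most the number of living spikes that were activated at an already occupied neuron, with simultaneous activations ordered arbitrarily. Such activations occur at mean rate at most $CXK/q$. Hence $\langle X-K\rangle\le C\langle X^2\rangle/q\le C\Lambda\hat d$, and the time is again at most $Cq^{-1/4}\hat d$.

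For case (iii), call an internal avalanche \emph{thin} while it is alive and not dense. Let $Z_t$ be the number of units that contain a thin avalanche. Since density is an increasing property, (iii) implies $Z_t\ge\ell$. By (R3), $\langle Z\rangle\le(1+2\hat\chi)/L$.

Let $Z_t^s\le Z_t$ be the same count for avalanches started no later than $s$. For each pair of units counted by $Z_t$, choose a thin avalanche in each and charge the pair to the later signal. The avalanche of that signal is independent of the signal, and of the avalanches already started in other units. Therefore
\begin{equation}
\langle Z^2\rangle\le\langle Z\rangle+4\int_0^\infty dr\,(\theta-\tilde\theta)(r)\;
\nu\Big(\int G(ds)\,Z^s_{s+r}\Big).
\label{eq:Z}
\end{equation}

The last factor is at most $\nu\big(\int X_s(Z_{s+r}+3)\,ds\big)$. In the forward direction this is immediate. In the backward direction, consider the active spike that ends at time $s$. Its own unit contributes at most $1$ to $Z^s_{s+r}$, and its own signals contribute at most $\beta\le2$ on average. The rest of the count does not depend on when this spike ends, provided that it lives until $s$. Since it ends at constant rate, $G(ds)$ may be replaced by $X_s\,ds$ in that part.

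The Cauchy--Schwarz inequality and (R3) turn Eq.~\eqref{eq:Z} into
\[
\langle Z^2\rangle\le C\hat\chi/L+4L^{-1}\langle X^2\rangle^{1/2}\langle Z^2\rangle^{1/2}.
\]
Thus $\langle Z^2\rangle\le C\hat\chi/L+C\langle X^2\rangle/L^2$. By Eq.~\eqref{eq:second}, case (iii) takes time at most $\langle Z^2\rangle/\ell^2\le C\hat d/L^2$. Adding the three cases and dividing by $\hat d$,
\begin{equation}
\int_0^\infty(\theta'-\tilde\theta')\le C\big(Lq^{-\kappa/2}+q^{-1/4}+L^{-2}\big)\le1/L .
\end{equation}
This is (R3). The defect $1/L$ of the unit enters squared, which is why errors do not accumulate over the levels.

\emph{Step 4: conditions (R1) and (R2).}
Let $s_1=t_1T/T'$. By Lemma~\ref{lem:bp}(2) and Eq.~\eqref{eq:newscales}, $\theta'(s)\le C$ for $s\ge s_1$. Integrating Lemma~\ref{lem:meet} over $t$, with (R3) for the new block, gives $\tilde\theta'(s)\le2/k_1$ for every $s$.

Suppose that $s\ge s_1$ and $m'(2s)>A$. By Eq.~\eqref{eq:upper}, $\theta'(s)>4/k_1$ in at least one direction. In that direction $\theta'(s)\le2(\theta'-\tilde\theta')(s)$, and so $m'(2s)\le C(\theta'-\tilde\theta')(s)$. Using Lemma~\ref{lem:bp}(1) for earlier times,
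\[
\int_0^\infty(m'-A)_+\le Ct_1/\hat\chi+C/L\le1/8 .
\]
This is (R1).

Finally, each of the four quantities in (R2) is at most $C$, hence at most $L$. Before time $2s_1$ we have $m'\asymp\hat m/\Lambda\le C/L$, and afterwards $m'\le C$ by Eq.~\eqref{eq:upper}. The two second moments are bounded by Eqs.~\eqref{eq:newscales} and~\eqref{eq:second}, since $4s_1\le1$. By Step~1 and the integral of Eq.~\eqref{eq:Kfull}, the mean duration of the full process in the old units is at most
\[
t_1q^{\kappa/2}+\frac{qL+Cq\hat d^*}{\ell_1}\le C\,\frac{\hat\chi}{\Lambda}\le C\,\frac{T'}{T}. \qedhere
\]
\end{proof}

\section{Criticality: proof of Theorem~\ref{thm:main}}\label{sec:critical}

We return to the couplings~\eqref{eq:w}, and mark the quantities of level $n$ with a subscript. The signal rate at distance $p^k$ is
\[
\beta_k=F(q-1)q^{k-1}(1-e^{-w_k/s_0})=b\,(1-q^{-a})\,q^{-a(k-1)}\,[1+O(1/q)],
\]
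uniformly in $k$. In particular, $\sum_{k>n}\beta_k\le(1+2q^{-a})\beta_{n+1}$.

Each $\chi_n$ is increasing and continuous in $b$. This follows from the monotone coupling of the potential spikes and dominated convergence, since an avalanche in a finite block ends when no spike, potential or active, is alive.

\begin{proposition}[The critical trajectory]\label{prop:flow}
At $b=b_c$ the blocks of all levels are regular, and
\[
1-2q^{-a}\le\beta_{n+1}\chi_n\le1+\rho,\qquad \frac{\pi_{n+1}}{\pi_n}\asymp\sqrt{\frac{\ln q}{q}}\qquad(n\ge0).
\]
\end{proposition}

\begin{proof}
We first show that $\E S=\infty$ whenever level $n$ is regular and $\beta_{n+1}\chi_n\ge1+\rho$. Lower $w_{n+1}$ until equality holds. By Propositions~\ref{prop:growth} and~\ref{prop:step}, the modified block of level $n+1$ is regular and has mean avalanche size at least $q^{a+1}\chi_n$. The same hypothesis therefore holds at level $n+1$. Iterating, we find blocks with lowered couplings and unbounded mean avalanche size, as required.

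Level $0$ now shows that $b_c\le3/2$. Also $b_c\ge1$, because $\sum_k\beta_k\le b$. So $F$ lies in the range assumed above.

If $\chi_n\sum_{k>n}\beta_k<1$, the branching process of Sec.~\ref{sec:branching} is subcritical and $\E S<\infty$. This condition is open in $b$, so it fails at $b_c$. This proves the lower bound for every $n$.

We prove the upper bound by induction. Suppose that it holds at all levels $k<n$. Then $\chi_{k+1}/\chi_k\ge q^a/2$ at $b_c$ for those levels. For $b$ equal to or slightly below $b_c$ we thus have $\beta_{k+1}\chi_k\le1+\rho$ and $\chi_{k+1}/\chi_k\ge q^a/4$. Proposition~\ref{prop:step} makes level $n$ regular for these $b$. If $\beta_{n+1}\chi_n>1+\rho$ at $b_c$, the same would hold for some such $b<b_c$. That would give $\E S=\infty$, a contradiction. The estimate of $\pi_{n+1}/\pi_n$ follows from Proposition~\ref{prop:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
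Take $b=b_c$ and the forward direction, and put $V_n=W_nT_n=\chi_n/\pi_n$. Proposition~\ref{prop:flow} and Eq.~\eqref{eq:scales} give
\begin{equation}
\chi_n\asymp q^{an},\qquad \frac{\pi_{n+1}}{\pi_n}\asymp\sqrt{\frac\Lambda q},\qquad
\frac{T_{n+1}}{T_n}\asymp\frac{q^a}{\Lambda},\qquad \frac{V_{n+1}}{V_n}\asymp\frac{q^{a+1/2}}{\sqrt\Lambda}.
\label{eq:ratios}
\end{equation}
An avalanche in the infinite network contains the avalanche in the block of level $n$. It is also dominated by the branching process of Lemma~\ref{lem:bp}, because $\chi_n\sum_{k>n}\beta_k\le1+2\rho$.

In reduced units, the block has the following lower bounds.
\begin{itemize}
\item By Eqs.~\eqref{eq:upper} and~\eqref{eq:delay}, $\theta(3t_0)\ge1/(2k_2)$.
\item Hence $t_0/k_2\le\int_{t_0}^\infty\theta\le C_0\theta(t_0)\,\Ef D$, so $\Ef D\ge c$.
\item By Eqs.~\eqref{eq:norm} and~\eqref{eq:upper}, $\int_0^{2k_2}m\ge1/2$.
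\item $\nu(U;U\le t_0/4)\le\int_0^{t_0}m+t_0\theta(t_0)/4\le1/2$. Since $\nu(U)=1$ and $\nu(U^2)\le C_0$, the Cauchy--Schwarz inequality gives $\nu(U>t_0/4)\ge c$.
\end{itemize}
The matching upper bounds are in Lemma~\ref{lem:bp} and (R2). Let $\Sigma=\int|\xi_t|\,dt$ for the infinite network. In the original units we obtain
\begin{align*}
P(t_0T_n)&\ge c\pi_n, & P(t_1T_n)&\le C\pi_n,\\
\Prob(\Sigma\ge cV_n)&\ge c\pi_n, & \Prob(\Sigma\ge V_n)&\le C\pi_n,
\end{align*}
and
\[
\tfrac12\chi_n\le\int_0^{2k_2T_n}\mathcal N\le CL\chi_n,\qquad cT_n\le\mathcal T_n\le LT_n .
\]
The decays of spikes form a unit-rate Poisson process in the clock $\int|\xi_t|\,dt$. Hence $\Sigma$ may be replaced by $S$, at the cost of a factor $2$ in the thresholds and an error $e^{-cV_n}\ll\pi_n$.

For fixed $q$ the ratios in Eq.~\eqref{eq:ratios} are bounded in $n$, so monotonicity interpolates between consecutive scales. Every limit point in Eq.~\eqref{eq:defs} therefore satisfies
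\begin{align*}
\tau_S-1&=\frac{\Lambda-\ln\Lambda+O(1)}{(2a+1)\Lambda-\ln\Lambda+O(1)}, &
\delta&=\frac{\Lambda-\ln\Lambda+O(1)}{2a\Lambda-2\ln\Lambda+O(1)},\\
1+\vartheta&=\frac{a\Lambda}{a\Lambda-\ln\Lambda+O(1)}, &
\frac zN&=\frac{a\Lambda-\ln\Lambda+O(1)}{\Lambda}.
\end{align*}
Expansion in $\ln\Lambda/\Lambda$ gives the theorem.
\end{proof}

\section{Discussion and open problems}

\paragraph*{Scaling relations.}
Equations~\eqref{eq:scales} and~\eqref{eq:ratios} give $\chi_n=Fp^{Nn}\pi_n\pi_n^*T_n\asymp p^{\sigma n}$. This is the form taken, level by level, by the relations $z(1+\vartheta)=\sigma$ and $\vartheta+2\delta=N/z$ of long-range DP~\cite{Janssen}. These relations leave one exponent free. Proposition~\ref{prop:flow} supplies it: an avalanche passes from one level to the next with probability of order $\sqrt{\ln q/q}$, for every $\sigma>N/2$.

\paragraph*{Comparison with Euclidean networks.}
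The growth exponent of Euclidean long-range DP does not involve $p$. By Corollary~\ref{cor}, it differs from the hierarchical one for all large primes, at every $\sigma>N/2$. For those primes this answers the question of Ref.~\cite{ZG} on whether the two networks differ. The short-range value $1.108$ is not a lower limit for $\tau_S$ either, since $1+N/(N+2\sigma)$ tends to $1$ as $\sigma\to\infty$.

\paragraph*{Open problems.}
\begin{enumerate}
\item The threshold for $q$ produced by the proof is very large. The exponents for small branching numbers, including the simulated case $q=2$, remain undetermined.
\item We confine all limit points in Eq.~\eqref{eq:defs} to intervals of width $O(1/\ln q)$, with $z$ divided by $N$. We do not prove convergence at fixed $q$.
\item The near-critical exponents require the derivative of $\chi_n$ with respect to $b$, which we have not estimated.
\item The graphical representation uses the exponential form~\eqref{eq:f}. Universality with respect to the firing-rate function is not proved.
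\end{enumerate}

\appendix

\section{Proofs of Lemmas~\ref{lem:general} and~\ref{lem:meet}}\label{app:blocks}

Call a potential spike \emph{late} if it starts after time $0$. The full process is the cluster, among late spikes, of a Poisson configuration of mean $F$ per neuron. The process from $y$ is covered by the full process together with the cluster of $y$ among late spikes. In particular, the process from an added Poisson configuration is covered by two full processes.

\paragraph*{Proof of Lemma~\ref{lem:general}.}
(1) Consider connection to a target through late spikes. The target is either the time slice $t$, or an added late spike alive at time $t$ at a uniform neuron. Given the late spikes, their links and the target, the initial spikes connect independently. Let $\phi_j$ be the probability for one at neuron $j$.

The law of $(\phi_j)$ is invariant under the isometries of the block, which act transitively. Averaging over them and using concavity, the probability that $y$ connects is at most
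\[
\E\min\Big\{1,\frac{|y|}{q^n}\sum_j\phi_j\Big\}\le2\omega(y)\,\E\Big(1-e^{-F\sum_j\phi_j}\Big).
\]
The last expectation is the probability that the full process connects. The initial spikes that survive to time $t$ contribute to $\E_yX_t$ in proportion to $|y|$, and obey the same comparison. Adding the covering full process proves both bounds.

(2) Start from a seed or from the full state. Condition on the spikes that end before $t$ and on the links among them. Unless the seed is still alive, $\xi_t$ is nonempty exactly when some potential spike alive at $t$ is initial or is linked from an active spike that has ended. These spikes form a thinning of a Poisson process independent of the conditioning.

A Poisson process conditioned to be nonempty is dominated by an unconditioned copy plus one point, as one sees by revealing its first point. Hence, given $D>t$, the configuration $\xi_t$ is dominated by a Poisson configuration plus one spike. This also holds if the seed is alive.

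The Poisson part is covered by two full processes. The mean of $Q$ from one spike is at most $(1-e^{-F})^{-1}$ times its mean from a Poisson configuration, because the latter occupies a given neuron with probability $1-e^{-F}$. Each $Q$ is increasing, and its value on a union of two processes is at most twice the sum of its values. The restart property completes the proof.

(3) We have $|\xi_t|^2\le2M|\xi_t|+4(|\xi_t|-M)_+^2$. By the domination just proved, the mean of $(|\xi_t|-M)_+^2$ given $D>t$ is at most $1+M$. So the mean of $|\xi_t|\,\omega(\xi_t)$ is at most $C_0$ times that of $|\xi_t|$. Writing $U^2=2\int X_t\int_t^\infty X_s\,ds\,dt$, the restart property and part~(1) give
\[
\nu(U^2)\le6\int_0^\infty\nu\big(X_t\,\omega(\xi_t)\big)\,dt\le C_0 .
\]
The same argument applies under $\Pf$. In the backward direction, $G-U$ is the final value of a martingale with second moment $1/(WT)=1/(Md^*)\le1/F$. This bounds the moments of $G$. \hfill$\square$

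\paragraph*{Proof of Lemma~\ref{lem:meet}.}
We first show that two dense configurations, one of them moved by a uniform random isometry, occupy a common neuron with probability at least $1/2$. This is clear at level $0$.

At the next level, an isometry consists of a uniform permutation of the sub-blocks and independent isometries inside them. Choose $\ell$ dense sub-blocks in each configuration. The number $J$ of matched pairs is hypergeometric. Its mean $\ell^2/q$ is of order $\Lambda$, and its variance is at most its mean. By induction, the probability of no common neuron is at most $\Prob(J<2)+1/4\le1/2$.

Now run a forward avalanche from time $0$, and add a target spike alive at time $s+t$ at a uniform neuron. Condition on the target, on the spikes that start after $s$, and on the links among them. Let $\phi_j$ be the probability that a spike alive at neuron $j$ at time $s$ connects to the target through these spikes. Set $\phi=0$ if the target starts before $s$. Then $\phi$ is independent of the configuration $\xi_s$.

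Given $\phi$, draw a Poisson configuration $y$ with means $F\phi_j$, independently of $\xi_s$. If the target starts after $s$, this is the conditional law of the backward configuration at time $s$. Otherwise the backward configuration is a single spike, which is not dense. So $y$ is dense with probability $\pi^*\tilde\theta^*(t)$.

Let $\Xi$ be the sum of $\phi_j$ over the neurons occupied by $\xi_s$. Given $\xi_s$ and $\phi$, the target is activated with probability at least
\[
1-e^{-\Xi}\ge\min\{1,1/F\}\,(1-e^{-F\Xi}).
\]
The last factor is the probability that $y$ and $\xi_s$ occupy a common neuron. Their laws are independent and invariant under isometries, so its mean is at least $\frac12\pi\tilde\theta(s)\,\pi^*\tilde\theta^*(t)$. By the Mecke formula, $m(s+t)$ is at least the activation probability divided by $\pi\pi^*$. This proves the forward statement, and $m=m^*$ gives the backward one. \hfill$\square$

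\section{Proof of Lemma~\ref{lem:bp}}\label{app:bp}

Here $\star$ denotes convolution in time.

(1) The mean satisfies $\mu=m+\gamma\,m\star\mu$. Put $\alpha=8\rho/t_0$ and $m_\alpha(t)=e^{-\alpha t}m(t)$. By Eq.~\eqref{eq:delay},
\[
\gamma\int m_\alpha\le\gamma\big[1-\tfrac34(1-e^{-8\rho})\big]\le1-\rho .
\]
We have $e^{-\alpha t}\mu=m_\alpha\star R$, where $R=\sum_{j\ge0}(\gamma m_\alpha)^{\star j}$ has mass at most $t_1$. Since $e^{\alpha t}\le C_0$ on $[0,4t_1]$, this bounds the integral.

Also $\gamma\int_0^{t_0}m_\alpha\le1/2$, so the renewal measure $R$ gives mass at most $2$ to each interval of length $t_0$. By (R2) and Eqs.~\eqref{eq:norm} and~\eqref{eq:upper}, $m(t)\le\min\{L,4k_2/t^2\}$. Summing over these intervals gives $\mu\le C_0L$.

(2) Let $\psi(\lambda)=\nu(1-e^{-\lambda G})$. The set $\{D>t_0\}$ has $\nu$-measure at most $1/t_0$, and it carries at least $3/4$ of $\nu(G)=1$. Jensen's inequality on this set, for the function $e^{-x}-1+x$, gives
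\begin{equation}
\psi(\lambda)\le\lambda-c_0\min\{\lambda,\lambda^2\}.
\label{eq:psi}
\end{equation}

Let $B_g$ be the sum of the durations of the individuals of generation $g$ or later, the root being generation $0$. Put $v_g=\nu(1-e^{-B_g})$, which is finite and decreases with $g$. The branching property gives
\[
v_0=\nu(1-e^{-D-\gamma v_0G})\le1+\psi(\gamma v_0),\qquad v_{g+1}=\psi(\gamma v_g).
\]
By Eq.~\eqref{eq:psi}, the first relation implies $v_0\le C_0$. The same argument with $U$ in place of $D$ gives $\nu(\int Y\ge1)\le C_0$. The second relation then implies $v_{g+1}\le v_g(1+2\rho-c_0v_g)$, and hence $v_g\le C_0(\rho+1/g)$.

By Eqs.~\eqref{eq:upper} and~\eqref{eq:tails}, $\int e^{\eta t}\theta\le2$ and $\gamma\int e^{\eta t}m\le\gamma(1+2k_2\eta)\le e^{3k_2\eta}$. Let $t\ge\Lambda^2$ and $g=\lfloor t/(6k_2)\rfloor$. Let $B'$ be the total time lived after $t-2$ by the generations before $g$. Then
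\[
\nu(B')=\sum_{j<g}\gamma^j\int_{t-2}^\infty m^{\star j}\star\theta
\le2g\,e^{3k_2\eta g-\eta(t-2)}\le1/t .
\]
If $Y_t>0$, the lifetimes of the individuals cover $[t-2,t]$, so $B_g\ge1$ or $B'\ge1$. Hence $v(t)\le C_0(\rho+1/t)$ for $t\ge\Lambda^2$. For earlier times, counting lifetimes gives $\int_0^{\Lambda^2}v\le1+\gamma\int_0^{\Lambda^2}\mu\le C_0L\Lambda^2$. Both bounds on $v$ follow.

(3) Survival requires that the root live until $t_1/2$, or that a child born earlier have descendants for a time $t_1/2$. The probability is at most $\Prob_y(D>t_1/2)+\gamma\,\E_yG\;v(t_1/2)$. Now use Lemma~\ref{lem:general}(1), Eq.~\eqref{eq:tails} and part~(2).

(4) Put $\mu_2(t)=\nu(Y_t^2)$. The children of the root are Poisson, so the mean of $Y_t^2$ given the root is
\begin{equation}
\Big(X_t+\gamma\int_0^t\mu(t-s)\,G(ds)\Big)^2+\gamma\int_0^t\mu_2(t-s)\,G(ds).
\label{eq:Y2}
\end{equation}
For $t\le4t_1$, part~(1) bounds the first term by $2X_t^2+C_0\Lambda G^2$. Thus $\mu_2\le\varphi+\gamma\,m\star\mu_2$, where $\varphi(t)=2\nu(X_t^2)+C_0\Lambda$. Iteration over the generations gives $\mu_2\le\varphi+\gamma\,\mu\star\varphi$. By (R2) and part~(1),
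\[
\int_0^{4t_1}\mu_2\le C_0t_1(L+\Lambda t_1)\le C_0\Lambda t_1^2 .
\]
For a root started from $y$, integrate Eq.~\eqref{eq:Y2} over $[t_1,2t_1]$ and use $\E_yG\le3\omega(y)$. \hfill$\square$

\end{document}
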